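\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\arabic*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\var}[2]{\lVert #1\rVert_{#2\text{-var}}}
\newcommand{\KSD}{K_{\mathrm{SD}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cost}{cost}

\title{\textsc{Unitary developments of rough paths: universality under Lindeberg's condition and a sharp logarithmic threshold}}
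\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cass and Turner showed that the expected normalised trace of a random unitary development of a bounded variation path converges to the Schwinger--Dyson kernel. They assumed that the entries of the Wigner matrices have all moments and that the operator norms are sub-Gaussian. We show that Lindeberg's condition is necessary and sufficient. Under this condition the convergence is almost sure, and it is uniform on bounded sets of weakly geometric $p$-rough paths for every $p\geq1$. The proof rests on a dimension-free rank inequality for rough developments, which needs no independence. For general $d$-tuples of Hermitian matrices converging in law to a bounded limit, no further hypothesis is needed when $p=1$. When $p>1$, a bounded logarithmic spectral moment of order $\alpha$ guarantees uniform convergence if and only if $\alpha>\log d/\log\frac{p}{p-1}$.
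\end{abstract}

\section{Introduction}

The signature of a path $\gamma$ in $\R^d$ is the collection of its iterated integrals. A tuple $A=(A_1,\dots,A_d)$ of Hermitian $N\times N$ matrices condenses this collection into one unitary matrix $Z_A(\gamma)$, the terminal value of
\begin{equation}\label{eq:dev}
dZ_t=i\sum_{j=1}^d Z_tA_j\,d\gamma^j_t,\qquad Z_0=I_N.
\end{equation}
Chevyrev and Lyons \cite{CL} used these unitary developments to define characteristic functions of random rough paths. Lou, Li and Ni \cite{LLN} randomised $A$ to obtain a distance between laws on path space.

The behaviour for large $N$ was found by Cass and Turner \cite[Section 3.2]{CT}. Write $\tau=\frac1N\mathrm{tr}$ and let $A^N$ be a tuple of normalised Wigner matrices. Suppose that the unnormalised entries have uniformly bounded moments of every order, and that the norms $\op{A_j^N}$ are uniformly sub-Gaussian. Their main theorem states that, for $\gamma$ of bounded variation,
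\begin{equation}\label{eq:CT}
\lim_{N\to\infty}\Ex\,\tau\big(Z_{A^N}(\gamma)\big)=\KSD(\gamma):=\sum_w i^{|w|}\varphi(X_w)\,\Sig^w(\gamma).
\end{equation}
Here $\Sig^w$ are the signature coordinates and $\varphi(X_w)$ are the moments of $d$ free standard semicircular variables. They also prove that $K(s,t)=\KSD(\gamma|_{[s,t]})$ is the unique solution of
\begin{equation}\label{eq:SD}
K(s,t)=1-\int_s^t\int_s^rK(s,u)K(u,r)\,\langle d\gamma_u,d\gamma_r\rangle .
\end{equation}

Crew, Salvi, Turner, Cass and Jacquier \cite{Crew} subsequently treated perturbed Gaussian matrix models and random Pauli ensembles, and Aniceto, Cass and Crew \cite{ACC} related these developments to topological recursion. The closest work to ours is that of Cass, Crisan, Iannucci and Turner \cite{CCIT}. They prove that \eqref{eq:SD} is well posed for geometric rough paths of any roughness. In their Appendix B they also recover the rough kernel as a limit of expected traces, under assumptions on the ensemble.

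Our first aim is to determine exactly which Wigner ensembles have this limit. We prove in Theorem \ref{thm:wigner} that the following statements are equivalent.
\begin{enumerate}
\item The entries satisfy Lindeberg's condition.
\item Almost surely, for every $p\geq1$ and $R>0$,
\[
\sup_{\var{\bx}{p}\leq R}\big|\tau\big(Z_{A^N}(\bx)\big)-\KSD(\bx)\big|\longrightarrow0,
\]
where the supremum is over weakly geometric $p$-rough paths.
\item The limit \eqref{eq:CT} holds for line segments along the coordinate axes.
\end{enumerate}
In particular, two moments are enough for identically distributed entries. Moreover, within the class of Wigner ensembles of Definition \ref{def:wigner}, every hypothesis that yields \eqref{eq:CT} implies ours. For a single matrix, the sufficiency of Lindeberg's condition for the semicircle law is due to Pastur \cite{Pas}, and its necessity goes back to Girko \cite{Gir}. The new content is the passage to developments.

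This passage cannot be made term by term in the series. With only two moments, $\Ex\,\tau((A^N_j)^4)$ may be infinite and $\op{A_j^N}$ may diverge. Truncation removes a part of rank $o(N)$, but the usual continuity estimates for rough differential equations depend on the norm of that part. We replace them with a rank inequality that involves only a logarithmic moment of the spectrum.

It is then natural to ask whether any moment is needed. Does convergence in non-commutative law, on its own, imply convergence of the developments? Our second aim is to answer this question. The answer is yes for $p=1$ and no for every $p>1$. The critical order of logarithmic moment is
\begin{equation}\label{eq:alpha}
\alpha_*=\alpha_*(p,d):=\frac{\log d}{\log\frac{p}{p-1}}.
\end{equation}
A bounded moment of order $\alpha>\alpha_*$ gives uniform convergence for every bounded limit (Theorem \ref{thm:general}), and this statement is false at $\alpha=\alpha_*$. For $\alpha<\alpha_*$, convergence can fail for a single rough path, even when the limit is free semicircular (Theorem \ref{thm:sharp}).

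\subsection{Outline}
Section \ref{sec:rank} contains the rank inequality. In Section \ref{sec:limit} we deduce the limit theorems, first for deterministic sequences and then for Wigner matrices. The counterexamples are built in Section \ref{sec:sharp}. A moment computation of a standard kind is left to Appendix \ref{sec:app}. We take $d\geq2$ unless stated otherwise, since for $d=1$ the development is a matrix exponential.

\subsection{Words, Traces and Laws}
For a word $w=w_1\dots w_k$ in the letters $1,\dots,d$ we put $|w|=k$ and $A_w=A_{w_1}\cdots A_{w_k}$. The empty word gives the identity. We use the normalised Schatten norms $\|M\|_q=\tau(|M|^q)^{1/q}$, for which
\[
|\tau(M)|\leq\|M\|_1\leq\min\big\{\|M\|_2,\ \op{M}\rank(M)/N\big\}.
\]
The logarithmic moment of order $\alpha>0$ of a Hermitian tuple is
\[
m_\alpha(A):=\max_j\tau\big(\log^\alpha(e+|A_j|)\big).
\]
A \emph{bounded tuple} $X=(X_1,\dots,X_d)$ consists of self-adjoint elements of a unital $C^*$-algebra with a tracial state $\varphi$. In the next definition, $N$ may run through any infinite set of positive integers.

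\begin{definition}
Hermitian $N\times N$ tuples $A^N$ \emph{converge in law} to a bounded tuple $X$ if
\[
\tau\big(f_1(A^N_{j_1})\cdots f_k(A^N_{j_k})\big)\longrightarrow\varphi\big(f_1(X_{j_1})\cdots f_k(X_{j_k})\big)
\]
for all $k$, all indices $j_1,\dots,j_k$ and all $f_1,\dots,f_k\in C_0(\R)$.
\end{definition}

By the Stone--Weierstrass theorem it suffices to test the countably many functionals
\[
\Phi(A)=\tau\big((A_{j_1}\pm i)^{-1}\cdots(A_{j_k}\pm i)^{-1}\big).
\]
The resolvent identity gives
\begin{equation}\label{eq:Phi}
|\Phi(A)-\Phi(A')|\leq k\max_j\min\big\{\|A_j-A_j'\|_2,\ 2\rank(A_j-A_j')/N\big\}.
\end{equation}
In particular, perturbations of rank $o(N)$ preserve convergence in law.

\subsection{Rough Paths and Their Developments}
We recall standard facts from \cite{Lyo} and \cite[Chapters 5, 8 and 9]{FV}. Let $p\geq1$ and $n=\lfloor p\rfloor$. A weakly geometric $p$-rough path $\bx$ is a continuous path on $[0,T]$ in the free step-$n$ nilpotent group over $\R^d$, with finite $p$-variation $\var{\bx}{p}$ for the Carnot--Carath\'eodory metric. We denote the set of these paths by $\Omega_p$, and identify bounded variation paths with their lifts. We write $\bx*\by$ for concatenation and $\overleftarrow{\bx}$ for reversal. The $p$-variation is subadditive under the former and invariant under the latter.

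The function $\omega(s,t)=\var{\bx|_{[s,t]}}{p}^p$ is continuous and superadditive. The signature coordinates $\Sig^w_{s,t}$ satisfy Chen's identity and
\begin{equation}\label{eq:decay}
|\Sig^w_{s,t}|\leq\frac{C_{p,d}^{|w|}\,\omega(s,t)^{|w|/p}}{\Gamma(|w|/p+1)}.
\end{equation}
For $G_1,\dots,G_d$ in a unital Banach algebra, the \emph{development}
\[
U_{s,t}=\sum_wG_w\,\Sig^w_{s,t}
\]
therefore converges absolutely, and $U_{s,t}=U_{s,u}U_{u,t}$. We write $Z_A(\bx)$ for $U_{0,T}$ when $G_j=iA_j$. This agrees with \eqref{eq:dev} for bounded variation paths.

Every $\bx\in\Omega_p$ can be approximated by bounded variation paths, with uniformly bounded $p$-variation, so that each signature coordinate converges. By \eqref{eq:decay} the developments converge too. Hence $Z_A(\bx)$ is unitary when the $A_j$ are self-adjoint. For a bounded tuple we set $K_X(\bx)=\varphi(Z_X(\bx))$. When $X$ is free semicircular this is $\KSD(\bx)$.

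\section{A Rank Inequality for Rough Developments}\label{sec:rank}

A perturbation of rank $\eta N$ moves the spectral distribution function of a Hermitian matrix by at most $\eta$ \cite[Theorem A.43]{BS}. The following is an analogue for developments. Its constants depend neither on $N$ nor on $\op{A_j}$.

\begin{theorem}\label{thm:rank}
Let $A$ and $B$ be Hermitian $N\times N$ tuples with $\op{B_j}\leq b$ and $\rank(A_j-B_j)\leq\eta N$ for all $j$, where $0\leq\eta\leq1$.
\begin{enumerate}
\item For every $\bx\in\Omega_1$,
\[
\|Z_A(\bx)-Z_B(\bx)\|_1\leq C(d,b)\,\eta\,\big(1+\var{\bx}{1}\big).
\]
\item Let $p>1$, $\alpha>\alpha_*$ and $0<\kappa<1-\alpha_*/\alpha$. If $m_\alpha(A)\leq m$, then for every $\bx\in\Omega_p$,
\[
\|Z_A(\bx)-Z_B(\bx)\|_1\leq C(p,d,\alpha,\kappa,b,m)\,\eta^\kappa\,\big(1+\var{\bx}{p}^p\big).
\]
\end{enumerate}
\end{theorem}

The main step is an estimate for a vector whose derivatives $G_w\xi$ may grow doubly exponentially in $|w|$, which is far too fast for \eqref{eq:decay} to absorb. We use Davie's bisection argument \cite{Dav}. The idea of balancing the remainder against the regularity of the test vector comes from the unbounded rough drivers of Bailleul and Gubinelli \cite{BG}. We use no smoothing operators, and instead close the estimate over words of all lengths at once.

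\begin{lemma}\label{lem:apriori}
Let $p>1$, $1<r<\frac p{p-1}$ and $c,\varepsilon>0$. Let $G_1,\dots,G_d$ be bounded operators on a Banach space, and suppose that their development $U_{s,t}$ along $\bx\in\Omega_p$ is an isometry for all $s\leq t$. If a vector $\xi$ satisfies
\[
\|G_w\xi\|\leq\varepsilon\exp\big(cr^{|w|}\big)\quad\text{for every non-empty word }w,
\]
then $\|U_{0,T}\xi-\xi\|\leq C(p,d,r,c)\,\varepsilon\,\big(1+\var{\bx}{p}^p\big)$.
\end{lemma}

\begin{proof}
By scaling $\xi$ we may take $\varepsilon=1$. We can split $[0,T]$ into at most $1+\omega(0,T)$ intervals $[t_l,t_{l+1}]$ on which $\omega\leq1$. Since
\[
U_{0,T}\xi-\xi=\sum_lU_{0,t_l}\big(U_{t_l,t_{l+1}}\xi-\xi\big),
\]
we may also assume $\omega(0,T)\leq1$.

As $r(1-1/p)<1$, we can fix $\theta\in(1,\frac{n+1}p]$ such that $\beta:=1-\frac1{p\theta}$ satisfies $\beta r<1$. For $1\leq j\leq n$ put $\beta_j=1-\frac j{p\theta}$. Then $0<\beta_j\leq\beta^j$ by Bernoulli's inequality. Define
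\[
J_{s,t}=\sum_{|v|\leq n}G_v\,\Sig^v_{s,t},\qquad E_{s,t}=U_{s,t}-J_{s,t},\qquad\Lambda_k=\exp\big(cr^{k+2n}\big).
\]
Let $a_k$ be the least constant such that
\[
\|E_{s,t}G_w\xi\|\leq a_k\,\omega(s,t)^\theta\quad\text{for all }s\leq t\text{ and }|w|=k.
\]
By \eqref{eq:decay}, $a_k\leq C_0^{k+1}$ for some $C_0$ depending on $G$ and $\xi$. We use this only qualitatively. Below, $C$ depends only on $p,d,r,c$.

Fix $s\leq t$ and write $\omega=\omega(s,t)$. Choose $u\in[s,t]$ with $\omega(s,u)=\omega(u,t)\leq\omega/2$. Multiplicativity gives
\begin{equation}\label{eq:split}
E_{s,t}=U_{s,u}E_{u,t}+E_{s,u}+\sum_{1\leq|v|\leq n}\Sig^v_{u,t}\,E_{s,u}G_v+\big(J_{s,u}J_{u,t}-J_{s,t}\big).
\end{equation}
Apply this to $y=G_w\xi$, where $|w|=k\geq0$. The first two terms contribute at most $2^{1-\theta}a_k\omega^\theta$. By Chen's identity, the last bracket contains only words of lengths $n+1,\dots,2n$. It therefore contributes at most $C\Lambda_k\omega^\theta$.

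For a word $v$ of length $j\in\{1,\dots,n\}$ there are two bounds on $\|E_{s,u}G_vy\|$. One is $a_{k+j}\omega^\theta$. The other is $C\Lambda_k$, because $U_{s,u}$ is an isometry. Taking their geometric mean with weights $\beta_j$ and $1-\beta_j$, and using $\theta\beta_j+j/p=\theta$, we get
\[
|\Sig^v_{u,t}|\,\|E_{s,u}G_vy\|\leq C\,a_{k+j}^{\beta_j}\Lambda_k^{1-\beta_j}\omega^\theta .
\]
Thus \eqref{eq:split} yields
\[
a_k\leq2^{1-\theta}a_k+C\Lambda_k\max_{1\leq j\leq n}(1+a_{k+j})^{\beta^j}.
\]
Since $a_k$ is finite, the first term can be absorbed. With $b_k=\log(1+a_k)$ we obtain
\[
b_k\leq Cr^k+\max_{1\leq j\leq n}\beta^jb_{k+j}.
\]
Now $b_*:=\sup_kr^{-k}b_k$ is finite, because $b_k$ grows at most linearly. The last display gives $b_*\leq C+\beta r\,b_*$, so $b_*\leq C/(1-\beta r)$. Hence $a_0\leq C$, and
\[
\|U_{0,T}\xi-\xi\|\leq a_0+\|J_{0,T}\xi-\xi\|\leq C.\qedhere
\]
\end{proof}

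We apply the lemma to a projection of large trace. It is obtained by intersecting preimages of spectral subspaces, as in Murray and von Neumann's treatment of unbounded affiliated operators.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
On the space of $N\times N$ matrices with the norm $\|\cdot\|_1$, let
\[
G_jM=i(A_jM-MB_j).
\]
The development of these operators is $U_{s,t}M=Z_A(\bx|_{[s,t]})\,M\,Z_B(\bx|_{[s,t]})^*$. This follows from the product rule for bounded variation paths, and by approximation in general. So $U_{s,t}$ is an isometry. For an orthogonal projection $P$, with $P^\perp=I-P$ and $\delta=\tau(P^\perp)$, we have
\begin{gather}
\|Z_A(\bx)-Z_B(\bx)\|_1=\|U_{0,T}I-I\|_1\leq\|U_{0,T}P-P\|_1+2\delta,\label{eq:reduce}\\
G_jP=i\big((A_j-B_j)P-B_jP^\perp+P^\perp B_j\big).\label{eq:GP}
\end{gather}

For the first part, let $P$ project onto $\bigcap_j\ker(A_j-B_j)$. Then $\delta\leq d\eta$, and $\|G_jP\|_1\leq2b\delta$ by \eqref{eq:GP}. The claim follows from \eqref{eq:reduce} and
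\[
U_{0,T}P-P=\sum_j\int_0^TU_{0,t}G_jP\,d\bx^j_t.
\]

For the second part, note that $\alpha(1-\kappa)>\alpha_*$. We can therefore fix $1<r<\frac p{p-1}$ with $r^{\alpha(1-\kappa)}>d$. For $k\geq0$ put
\[
\lambda_k=b+\exp(r^k),\qquad Q_{j,k}=\ind_{(\lambda_k,\infty)}(|A_j|).
\]
On $\ker(A_j-B_j)$ we have $\|A_jv\|\leq b\|v\|$. This kernel thus meets the range of $Q_{j,k}$ only in $0$, and $\tau(Q_{j,k})\leq\eta$. Markov's inequality also gives $\tau(Q_{j,k})\leq mr^{-\alpha k}$. Let $P$ project onto
\[
\bigcap_{j=1}^d\ \bigcap_{u}\ \ker\big(Q_{j,|u|}A_u\big),
\]
where $u$ runs over all words, including the empty word. Adding codimensions,
\begin{equation}\label{eq:delta}
\delta\leq\sum_{k\geq0}d^{k+1}\eta^\kappa\big(mr^{-\alpha k}\big)^{1-\kappa}\leq C\eta^\kappa .
\end{equation}

For $v$ in the range of $P$ we have $\|A_jA_uv\|\leq\lambda_{|u|}\|A_uv\|$. By induction, $\op{A_uP}\leq\lambda_0\cdots\lambda_{|u|-1}$. If $|w|=k\geq1$, then $G_wP$ is a sum of $2^k$ terms $\pm i^kA_uPB_{u'}$ with $|u|+|u'|=k$. Since every $\lambda_l\geq b$, it follows that
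\[
\op{G_wP}\leq2^k\lambda_0\cdots\lambda_{k-1}.
\]
By \eqref{eq:GP}, $\rank(G_jP)\leq(\eta+2\delta)N$, and each further $G_j$ at most doubles the rank. Consequently
\[
\|G_wP\|_1\leq(\eta+2\delta)\,4^k\lambda_0\cdots\lambda_{k-1}\leq(\eta+2\delta)\exp(cr^k),
\]
with $c=c(b,r)$. Lemma \ref{lem:apriori} with $\xi=P$, together with \eqref{eq:reduce} and \eqref{eq:delta}, completes the proof.
\end{proof}

\section{Universal Limits of Rough Developments}\label{sec:limit}

\subsection{Deterministic Sequences}
We begin with a statement in which there is no randomness. It can be applied sample by sample to any ensemble, whatever the dependence between its entries.

\begin{theorem}\label{thm:general}
Let $A^N$ be Hermitian $N\times N$ tuples, let $X$ be a bounded tuple and let $p\geq1$. If $p>1$, assume that $\sup_Nm_\alpha(A^N)<\infty$ for some $\alpha>\alpha_*(p,d)$. The following are equivalent.
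\begin{enumerate}
\item $A^N$ converges in law to $X$.
\item $\tau(Z_{A^N}(\bx))\to K_X(\bx)$ uniformly on $\{\bx\in\Omega_p:\var{\bx}{p}\leq R\}$, for every $R>0$.
\item $\tau(Z_{A^N}(\gamma))\to K_X(\gamma)$ for every piecewise linear path $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1). Fix $b>\max_j\|X_j\|$ and a continuous, compactly supported function $\chi:\R\to[-b,b]$ with $\chi(t)=t$ for $|t|\leq b$. Put $B^N_j=\chi(A^N_j)$. Convergence in law gives $\tau(B^N_w)\to\varphi(X_w)$ for every word, and
\[
\tfrac1N\rank(A_j^N-B_j^N)\leq\tau\big(\ind_{(b,\infty)}(|A_j^N|)\big)\longrightarrow0.
\]
By Theorem \ref{thm:rank}, $\tau(Z_{A^N}(\bx))-\tau(Z_{B^N}(\bx))\to0$ uniformly for $\var{\bx}{p}\leq R$. For such $\bx$, \eqref{eq:decay} gives
\[
\big|\tau(Z_{B^N}(\bx))-K_X(\bx)\big|\leq\sum_w\big|\tau(B_w^N)-\varphi(X_w)\big|\,\frac{(C_{p,d}R)^{|w|}}{\Gamma(|w|/p+1)}.
\]
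The differences of moments are at most $2b^{|w|}$, so the right-hand side tends to zero by dominated convergence. This proves 2), which clearly implies 3).

Finally, 3) gives the convergence of $\tau\big(\exp(it_1A^N_{j_1})\cdots\exp(it_kA^N_{j_k})\big)$ to the corresponding expression in $X$, for all real $t_1,\dots,t_k$. Fourier inversion and dominated convergence give 1) for Schwartz functions, and these are dense in $C_0(\R)$.
\end{proof}

\subsection{Wigner Matrices}

\begin{definition}\label{def:wigner}
A \emph{Wigner ensemble} is a sequence of random Hermitian $N\times N$ tuples $A^N=H^N/\sqrt N$, on a common probability space, with the following properties. For each $N$, the vectors $H^N(m,l)=(H_j^N(m,l))_{j=1}^d$, $1\leq m\leq l\leq N$, are independent and centred. The diagonal entries have uniformly bounded variances, and
\[
\Ex\Big[H^N_i(m,l)\overline{H^N_j(m,l)}\Big]=\delta_{ij}\quad\text{for }m<l.
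\]
The ensemble satisfies \emph{Lindeberg's condition} if, for every $\varepsilon>0$,
\[
L_N(\varepsilon):=\frac1{N^2}\sum_{m<l}\Ex\Big[|H^N(m,l)|^2\,\ind_{\{|H^N(m,l)|>\varepsilon\sqrt N\}}\Big]\longrightarrow0 .
\]
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:wigner}
For a Wigner ensemble, the following are equivalent.
\begin{enumerate}
\item Lindeberg's condition holds.
\item Almost surely, for every $p\geq1$ and every $R>0$,
\[
\lim_{N\to\infty}\ \sup_{\bx\in\Omega_p,\ \var{\bx}{p}\leq R}\big|\tau\big(Z_{A^N}(\bx)\big)-\KSD(\bx)\big|=0.
\]
\item $\Ex\,\tau(Z_{A^N}(\gamma))\to\KSD(\gamma)$ for every line segment $\gamma$ along a coordinate axis.
\end{enumerate}
\end{theorem}

The supremum is at most $2$, so it also tends to zero in $L^q$ for every $q<\infty$. Restricting a path to $[s,t]$ does not increase its $p$-variation, so the solution of \eqref{eq:SD} is approached uniformly in $(s,t)$.

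\begin{remark}
Lindeberg's condition holds if the off-diagonal vectors have one fixed law, or if they have uniformly bounded moments of some order greater than $2$. It therefore follows from the moment assumptions of \cite{CT}. The first arXiv version of that paper prints the covariance condition for $i\neq j$ without the complex conjugate. For complex entries the conjugate is needed, as one sees from two GUE matrices with equal off-diagonal parts and independent diagonals.
\end{remark}

In the rest of this section $X$ is free semicircular, and we often omit the superscript $N$. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:moments}
Consider a Wigner ensemble with $d\geq1$. Let $(\vartheta_N)$ be a bounded positive sequence with $L_N(\vartheta_N)\to0$. Let $Y$ be the Hermitian tuple with zero diagonal and
\[
Y(m,l)=A(m,l)\ind_{\{|A(m,l)|\leq\vartheta_N\}}-\Ex\big[A(m,l)\ind_{\{|A(m,l)|\leq\vartheta_N\}}\big],\qquad m\neq l.
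\]
Then, as $N\to\infty$:
\begin{enumerate}
\item $\Ex\|A_j-Y_j\|_2^2\to0$;
\item $\Ex\,\tau(Y_w)=\varphi(X_w)+O(\vartheta_N)+o(1)$ for each word $w$;
\item $\Ex\,\tau(Y_j^4)=2+\frac1N\sum_{m,l}\Ex|Y_j(m,l)|^4+o(1)$.
\end{enumerate}
\end{lemma}

We also use McDiarmid's inequality \cite{McD}. If a real function $F$ of $N$ independent variables changes by at most $c$ when one variable is changed, then $\mathbb P(|F-\Ex F|>t)\leq2\exp(-2t^2/(Nc^2))$. Combining it with rank bounds is a known device; see \cite{GL}.

\begin{proof}[Proof of Theorem \ref{thm:wigner}]
\emph{1) implies 2).} By Theorem \ref{thm:general}, it is enough to show that almost surely $A^N$ converges in law to $X$ and $\sup_Nm_\alpha(A^N)<\infty$ for every positive integer $\alpha$.

Choose $\vartheta_N\to0$ so slowly that $L_N(\vartheta_N)\to0$. By Lemma \ref{lem:moments}, $\Ex\,\tau(Y_w)\to\varphi(X_w)$ for all $w$. In particular, the mean spectral distribution of $Y_j$ converges to the semicircle law, weakly and in all moments. If $f\in C_0(\R)$ and a polynomial $Q$ satisfies $|f-Q|\leq\varepsilon$ on $[-2,2]$, it follows that
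\[
\limsup_N\Ex\,\tau\big(|f-Q|^q(Y_j)\big)\leq\varepsilon^q\quad\text{for every }q\geq1.
\]
H\"older's inequality for the trace $\Ex\,\tau$ now lets us replace each resolvent in $\Phi$ by a polynomial, with arbitrarily small error. Hence $\Ex\,\Phi(Y)\to\Phi(X)$, where $\Phi(X)$ is defined using $\varphi$. By \eqref{eq:Phi} and Lemma \ref{lem:moments}, also $\Ex\,\Phi(A)\to\Phi(X)$.

The $N$ blocks $(H(m,l))_{l\geq m}$ are independent, and changing one of them alters each $A_j$ by a matrix of rank at most $2$. By \eqref{eq:Phi}, it alters $\Phi(A)$ by $O(1/N)$. McDiarmid's inequality and the Borel--Cantelli lemma give $\Phi(A)\to\Phi(X)$ almost surely. This proves convergence in law.

For the logarithmic moments, let $g_N(t)=\log^\alpha(e+\min\{|t|,N^2\})$. The expectations $\Ex\,\tau(g_N(A_j))\leq C_\alpha(1+\Ex\,\tau(A_j^2))$ are bounded. The total variation of $g_N$ is $O(\log^\alpha N)$. By the rank inequality for spectral distributions, changing one block alters $\tau(g_N(A_j))$ by $O(N^{-1}\log^\alpha N)$. So McDiarmid's inequality shows that $\tau(g_N(A_j))$ is almost surely bounded. Finally,
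\[
\mathbb P\big(\op{A_j}>N^2\big)\leq N^{-4}\,\Ex\,\mathrm{tr}(A_j^2)=O(N^{-3}).
\]
Thus, almost surely, $g_N(A_j)=\log^\alpha(e+|A_j|)$ for all large $N$.

\emph{2) implies 3).} This is bounded convergence.

\emph{3) implies 1).} For $h\in\C^d$ we have $|h|^2\ind_{\{|h|>t\}}\leq d\sum_j|h_j|^2\ind_{\{|h_j|>t/\sqrt d\}}$. We may therefore treat each matrix separately, and we write $A$ for one of them. By 3) and L\'evy's continuity theorem, its mean spectral distribution converges weakly to the semicircle law.

Let $\chi(t)=\max\{-2,\min\{t,2\}\}$. Both $\Ex\,\tau(A^2)$ and $\Ex\,\tau(\chi(A)^2)$ tend to $1$, and $(t-\chi(t))^2\leq t^2-\chi(t)^2$. Hence $\Ex\|A-\chi(A)\|_2^2\to0$. The entries of $\chi(A)$ have modulus at most $2$, so
\[
|A(m,l)|\,\ind_{\{|A(m,l)|>4\}}\leq2\,\big|(A-\chi(A))(m,l)\big|.
\]
It follows that $L_N(4)\to0$, and Lemma \ref{lem:moments} applies with $\vartheta_N=4$.

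By its first part and \eqref{eq:Phi}, the mean spectral distribution of $Y$ also tends to the semicircle law. By its second part, $\Ex\,\tau(Y^6)$ is bounded, so $\Ex\,\tau(Y^4)\to2$. Its third part then gives $\frac1N\sum_{m,l}\Ex|Y(m,l)|^4\to0$. The centring constants in $Y$ have modulus at most $\Ex|A(m,l)|^2/4=1/(4N)$. Therefore, for every $\varepsilon>0$,
\[
L_N(\varepsilon)\leq L_N(4)+\frac1{\varepsilon^2N}\sum_{m<l}\Ex\big[|A(m,l)|^4\ind_{\{|A(m,l)|\leq4\}}\big]\longrightarrow0.\qedhere
\]
\end{proof}

One consequence concerns the distance of \cite{LLN}. Its large $N$ limit can be read from a single draw of the matrices, with no integrability condition on the paths.

\begin{corollary}
Assume Lindeberg's condition. Almost surely, for every $p\geq1$ and all Borel probability measures $\mu,\mu'$ on the geometric $p$-rough paths,
\[
\Big\|\int Z_{A^N}\,d\mu-\int Z_{A^N}\,d\mu'\Big\|_2^2\longrightarrow\iint\KSD(\bx*\overleftarrow{\by})\,d(\mu-\mu')(\bx)\,d(\mu-\mu')(\by).
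\]
\end{corollary}

\begin{proof}
Expand the square, use $Z_A(\bx)Z_A(\by)^*=Z_A(\bx*\overleftarrow{\by})$, and apply Theorem \ref{thm:wigner} and bounded convergence.
\end{proof}

\section{The Logarithmic Threshold is Sharp}\label{sec:sharp}

The exponent \eqref{eq:alpha} came from comparing two rates. There are $d^k$ words of length $k$, and Lemma \ref{lem:apriori} tolerates norms whose logarithms grow almost like $(\frac p{p-1})^k$. We now show that both rates are attained in one example.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$ and $p>1$.
\begin{enumerate}
\item There are Hermitian tuples $A^N$ converging in law to a bounded tuple $X$, with $\sup_Nm_{\alpha_*}(A^N)<\infty$, for which statement 2) of Theorem \ref{thm:general} fails.
\item Let $0<\alpha<\alpha_*$. There are Hermitian tuples $A^N$ converging in law to a free semicircular tuple, with $\sup_Nm_\alpha(A^N)<\infty$, and a path $\bx\in\Omega_p$ such that
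\[
\lim_{N}\tau\big(Z_{A^N}(\bx)\big)=-\KSD(\bx)\neq0.
\]
\end{enumerate}
In both cases $N$ runs through an infinite set of integers.
\end{theorem}

The construction uses repeated commutators, which are familiar from geometric control theory, and a truncation of Voiculescu's Fock space model \cite{VDN}. Throughout, $\rho=1-1/p$, so that $d\rho^{\alpha_*}=1$.

\subsection{Loops and Commutators}
A \emph{loop} is a piecewise linear path whose signature vanishes at levels $1,\dots,n$. Its \emph{cost} is $\cost(\gamma)=\var{\gamma}{p}^p$. For any number of loops,
\begin{equation}\label{eq:cost}
\cost(\gamma_1*\dots*\gamma_m)\leq2^{p-1}\sum_{l=1}^m\cost(\gamma_l).
\end{equation}
Indeed, the lifted path returns to the identity after each loop. An increment that straddles several loops is thus the product of a final increment of one loop and an initial increment of another.

\begin{lemma}\label{lem:step}
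Let $A_j=B_j+R_j$, where $B_j$ and $R_j$ are commuting Hermitian matrices, $\op{B_j}\leq5$, and the spectrum of $R_j$ lies in $\{0,\pm\lambda\}$. Let $\lambda^{-p}\leq c\leq1$ and let $g$ be unitary. Suppose that a loop $\gamma$ of cost at most $c$ satisfies $\op{Z_A(\gamma)-g}\leq\varepsilon$. Then for every $j$ and $t\in\R$ there is a loop $\gamma'$ with
\[
\cost(\gamma')\leq Cc^\rho,\qquad\op{Z_A(\gamma')-e^{it(B_j-gB_jg^*)}}\leq C\big(\varepsilon+c^{1/p}\big),
\]
where $C$ depends only on $p$ and $t$.
\end{lemma}

\begin{proof}
Reversing $\gamma'$ changes the sign of $t$, so assume $t\geq0$. Choose $a\in\frac{2\pi}\lambda\mathbb Z$ with $c^{1/p}\leq a\leq(1+2\pi)c^{1/p}$. Let $\sigma$ be the segment with increment $ae_j$, so that $Z_A(\sigma)=e^{iaB_j}$. The path $\sigma*\gamma*\overleftarrow\sigma*\overleftarrow\gamma$ is a loop of cost at most $Cc$. With $\tilde g=Z_A(\gamma)$, its development is
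\[
e^{iaB_j}e^{-ia\tilde gB_j\tilde g^*}=e^{ia(B_j-gB_jg^*)}+O(a^2+a\varepsilon).
\]
Let $\gamma'$ consist of $\lfloor t/a\rfloor$ copies of this loop. By \eqref{eq:cost} its cost is at most $Cc/a\leq Cc^\rho$. Errors add in products of unitaries, and rounding $t/a$ adds $O(a)$. The total error is therefore $O(a+\varepsilon)$.
\end{proof}

\subsection{A Fock Space Model}
The parameters of the model are a depth $D\geq1$, a real number $L\geq1$, and a Hermitian $\nu\times\nu$ tuple $W$ with $\op{W_j}\leq3$. Take orthonormal vectors $o,o'$. Put $F_{-1}=\C o$ and $F_k=(\C^d)^{\otimes k}$ for $0\leq k<D$. We work on $\mathcal H=\mathcal H_0\oplus\mathcal H_1$, where
\[
\mathcal H_0=\C o'\oplus F_{-1}\oplus\dots\oplus F_{D-1},\qquad\mathcal H_1=\C^\nu\otimes(\C^d)^{\otimes D}.
\]
Fix a unit vector $f\in\C^\nu$, and identify $(\C^d)^{\otimes D}$ with $F_D:=f\otimes(\C^d)^{\otimes D}\subset\mathcal H_1$. Note that $\dim\mathcal H_0\leq2d^D$ and $N:=\dim\mathcal H\geq\nu d^D$.

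Define partial isometries $\ell_j$ as follows. For $\xi\in F_k$ with $0\leq k<D$, let $\ell_j\xi=e_j\otimes\xi\in F_{k+1}$. Let $\ell_1o=1\in F_0$, and $\ell_jo=0$ for $j\geq2$. Let every $\ell_j$ vanish on $o'$ and on $\mathcal H_1$. With $\lambda=\exp(L\rho^{-D-1}/p)$, set
\[
B_j=\ell_j+\ell_j^*+\big(0\oplus(W_j\otimes I)\big),\qquad R_1=\lambda\,o'o'^*,\qquad R_2=\lambda\,(oo'^*+o'o^*),
\]
and $R_j=0$ for $j\geq3$. Then $B_jR_j=R_jB_j=0$ for each $j$, so $A_j=B_j+R_j$ satisfies the assumptions of Lemma \ref{lem:step}. At most two eigenvalues of $A_j$ lie outside $[-5,5]$, and they have modulus at most $5+\lambda$. Hence
\begin{equation}\label{eq:logmom}
m_\alpha(A)\leq C(p,\alpha)\big(1+L^\alpha(d\rho^\alpha)^{-D}\big).
\end{equation}

For $-1\leq k\leq D$, a \emph{$k$-reflection} is a unitary that equals $-1$ on $F_{-1}\oplus\dots\oplus F_k$, equals $\pm1$ on $o'$, and equals $+1$ on the orthogonal complement of these spaces.

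\begin{lemma}\label{lem:reflect}
There are $k$-reflections $h_k$, $-1\leq k\leq D$, not depending on $L$, with the following property. For every $\varepsilon>0$ there is $L_0=L_0(p,d,\varepsilon)$ such that, if $L\geq L_0$, each $h_k$ is within $\varepsilon$ in operator norm of the development of a loop of cost at most $\varepsilon$.
\end{lemma}

\begin{proof}
Let $h_{-1}$ be the $(-1)$-reflection with $h_{-1}o'=-o'$. On the span of $o$ and $o'$, the matrices $iR_1/\lambda$ and $iR_2/\lambda$ generate the Lie algebra $\mathfrak u(2)$. So every element of $U(2)$ is the development, under $R/\lambda$, of a piecewise linear path. The $n$th derived subgroup of $U(2)$ is $SU(2)$, which contains $-I_2$. The $n$th derived subgroup of a step-$n$ nilpotent group is trivial. A suitable product of iterated commutators of paths is therefore a loop $\gamma_*$ with $Z_{R/\lambda}(\gamma_*)=h_{-1}$, and it depends only on $n$. The loop $\gamma_*/\lambda$ has cost $O(\lambda^{-p})$, and Duhamel's formula gives
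\[
Z_A(\gamma_*/\lambda)=Z_{A/\lambda}(\gamma_*)=h_{-1}+O(1/\lambda).
\]

Suppose that $h_{-1},\dots,h_k$ have been defined, with $k<D$. Let $P_k$ project onto $F_k$. Then $B_j-h_kB_jh_k=2(\ell_jP_k+P_k\ell_j^*)$. Put
\[
u_j=\exp\big(\tfrac{i\pi}2(B_j-h_kB_jh_k)\big).
\]
If $\ell_j$ is isometric on $F_k$, then $u_j$ equals $-1$ on $F_k\oplus\ell_jF_k$ and $+1$ on its complement. For $k=-1$ we can thus take $h_0=u_1$. For $k\geq0$, the product $u_1\cdots u_d$ equals $(-1)^d$ on $F_k$, $-1$ on $F_{k+1}$ and $+1$ on the complement. We take
\[
h_{k+1}=\begin{cases}h_k\,u_1\cdots u_d,&d\text{ even},\\ h_{k-1}\,u_1\cdots u_d,&d\text{ odd}.\end{cases}
\]

It remains to track costs and errors. For a sufficiently large $C=C(p,d)\geq1$, define
\[
c_k=C^p\exp\big(-L\rho^{k-D}\big),\qquad\varepsilon_{-1}=c_{-1}^{1/p},\qquad\varepsilon_{k+1}=C\big(\varepsilon_k+c_k^{1/p}\big).
\]
Both sequences increase, $c_{-1}=(C/\lambda)^p$, and $c_{k+1}=Cc_k^\rho$. If $L\geq p\log C$, then $\lambda^{-p}\leq c_k\leq1$ for all $k\leq D$. By induction, Lemma \ref{lem:step} and \eqref{eq:cost} show that $h_k$ is within $\varepsilon_k$ of the development of a loop of cost at most $c_k$. Finally,
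\[
c_D=C^pe^{-L},\qquad\varepsilon_D\leq2\sum_{m\geq0}C^{m+1}\exp\big(-L\rho^{-m}/p\big).
\]
Both bounds are independent of $D$, $\nu$ and $W$, and tend to zero as $L\to\infty$.
\end{proof}

To obtain a semicircular limit we must take $\nu$ large, and then $F_D$ is only a small part of $\mathcal H$. The next lemma spreads the effect to all of $\mathcal H_1$. For $u\in U(\nu)$, write $\hat u=I\oplus(u\otimes I)$.

\begin{lemma}\label{lem:spread}
Let $\nu\geq2$, and suppose that the Lie algebra generated by $iW_1,\dots,iW_d$ contains $\mathfrak{su}(\nu)$. For every $u\in SU(\nu)$ and $\varepsilon>0$ there is $L_0$ with the following property. For all $L\geq L_0$ and all $D\geq1$, some loop of cost at most $\varepsilon$ has development within $\varepsilon$ of $\hat u$ in operator norm.
\end{lemma}

\begin{proof}
Call a family $g=(g_D)_{D\geq1}$ of unitaries \emph{reachable} if it has the property asserted for $\hat u$. Reachable families form a group, which is closed under limits that are uniform in $D$. It contains $(h_D)$ and $(h_{D-1})$ by Lemma \ref{lem:reflect}. By Lemma \ref{lem:step}, if $g$ is reachable then so is $\exp(it(B_j-gB_jg^*))$. The $u\in U(\nu)$ with $\hat u$ reachable thus form a closed subgroup. Let $\mathfrak g$ be its Lie algebra.

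With $v=I-2ff^*$ we have
\[
B_j-h_DB_jh_D=0\oplus\big((W_j-vW_jv)\otimes I\big).
\]
So $i(W_j-vW_jv)\in\mathfrak g\cap\mathfrak{su}(\nu)$. As $v$ is not scalar, it does not commute with every $W_j$. Hence $\mathfrak g\cap\mathfrak{su}(\nu)\neq0$.

Next suppose that $\hat u$ is reachable, and put $\Delta=B_j-\hat uB_j\hat u^*$ and $h=h_{D-1}$. Both $e^{it\Delta}$ and $he^{it\Delta}h$ are reachable. Since $\op\Delta\leq10$, the Lie--Trotter formula converges uniformly in $D$, so $e^{it(\Delta+h\Delta h)}$ is reachable too. The operator $\Delta$ kills $o'$, and its compression to $\mathcal H_0$ is zero. Conjugation by $h$ changes the sign of its off-diagonal blocks. Therefore
\[
\Delta+h\Delta h=0\oplus\big(2(W_j-uW_ju^*)\otimes I\big),
\]
and $i(W_j-uW_ju^*)\in\mathfrak g$.

Take $u=e^{sV}$ with $V\in\mathfrak g$ and differentiate at $s=0$. This gives $[iW_j,V]\in\mathfrak g$. So $\mathfrak g\cap\mathfrak{su}(\nu)$ is invariant under brackets with each $iW_j$, and hence with all of $\mathfrak{su}(\nu)$. It is a non-zero ideal of a simple Lie algebra, and so $\mathfrak g\supseteq\mathfrak{su}(\nu)$.
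\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For the first part, take $\nu=1$ and $W=0$. By \eqref{eq:decay} we can fix $\varepsilon\in(0,\frac14)$ such that $|K_X(\gamma)-1|\leq\frac14$ whenever $\max_j\|X_j\|\leq5$ and $\cost(\gamma)\leq\varepsilon$. Fix $L\geq L_0(p,d,\varepsilon)$, and let $D\to\infty$ along a subsequence on which every moment $\tau(B_w)$ converges. The limits are the moments of a bounded tuple $X$ with $\|X_j\|\leq5$, and $B$ converges in law to $X$. So does $A$, because $\rank R_j\leq2$.

By \eqref{eq:logmom}, $m_{\alpha_*}(A)$ stays bounded. But $h_D=-1$ on the complement of $o'$, so Lemma \ref{lem:reflect} provides loops $\gamma$ of cost at most $\varepsilon$ with
\[
|\tau(Z_A(\gamma))+1|\leq\varepsilon+2/N,\qquad|K_X(\gamma)-1|\leq\tfrac14 .
\]
Uniform convergence therefore fails.

For the second part, choose tuples $W^\nu$, for all large even $\nu$, that satisfy $\op{W_j^\nu}\leq3$ and the hypothesis of Lemma \ref{lem:spread}, and that converge in law to a free semicircular tuple. Independent normalised GUE matrices have these properties almost surely. The norm bound and the convergence are standard \cite{AGZ}. For the Lie algebra, work in an eigenbasis of $W_1^\nu$. The positive eigenvalue differences are distinct and all entries of $W_2^\nu$ are non-zero. Polynomials in $\mathrm{ad}(iW_1^\nu)$ applied to $iW_2^\nu$ then give every off-diagonal anti-Hermitian matrix, and these generate $\mathfrak{su}(\nu)$.

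For each $\nu$, apply Lemma \ref{lem:spread} with $u=-I_\nu$ and $\varepsilon=1/\nu$. This fixes $L$. Since $d\rho^\alpha>1$, we can then choose $D$, increasing with $\nu$, so that $L^\alpha(d\rho^\alpha)^{-D}\leq1$. Call the resulting tuple $A^{(\nu)}$ and the resulting loop $\gamma_\nu$. By \eqref{eq:logmom}, $m_\alpha(A^{(\nu)})$ is bounded. The matrix $A_j^{(\nu)}-\big(0\oplus(W_j^\nu\otimes I)\big)$ has rank at most $3N/\nu$, and $\dim\mathcal H_0\leq2N/\nu$. So $A^{(\nu)}$ converges in law to a free semicircular tuple, while
\begin{equation}\label{eq:flip}
\cost(\gamma_\nu)\leq1/\nu,\qquad\|Z_{A^{(\nu)}}(\gamma_\nu)+I\|_1\leq5/\nu.
\end{equation}

Finally, let $\bx=\gamma_{\nu_1}*\gamma_{\nu_2}*\cdots$, run on consecutive intervals that exhaust $[0,T)$. If $\sum_k\nu_k^{-1/p}<\infty$, this extends continuously to $T$ and lies in $\Omega_p$. Write $\bx=\by_k*\gamma_{\nu_k}*\bz_k$. We choose $\nu_1<\nu_2<\cdots$ inductively, increasing so fast that
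\[
\big|\tau(Z_{A^{(\nu_k)}}(\by_k))-\KSD(\by_k)\big|\leq\tfrac1k,\qquad\op{Z_{A^{(\nu_k)}}(\bz_k)-I}\leq\tfrac1k,\qquad|\KSD(\bx)-1|\leq\tfrac12 .
\]
The first condition holds for large $\nu_k$ by Theorem \ref{thm:general} with $p=1$, since $\by_k$ is piecewise linear and already fixed. The other two follow from \eqref{eq:decay} once $\sum_{l>k}\nu_l^{-1/p}$ and $\sum_l\nu_l^{-1/p}$, respectively, are small enough. The same estimate gives $\KSD(\by_k)\to\KSD(\bx)$. By \eqref{eq:flip},
\[
\tau\big(Z_{A^{(\nu_k)}}(\bx)\big)=-\tau\big(Z_{A^{(\nu_k)}}(\by_k)\big)+o(1)\longrightarrow-\KSD(\bx)\neq0.\qedhere
\]
\end{proof}

\begin{remark}
Theorems \ref{thm:general} and \ref{thm:sharp} settle every value of $\alpha$ when arbitrary bounded limits are allowed. If the limit is required to be free semicircular, they settle every $\alpha\neq\alpha_*$, and we have not decided the endpoint. This does not affect Theorem \ref{thm:wigner}, where logarithmic moments of all orders are almost surely bounded.
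\end{remark}

\appendix
\section{Proof of the Moment Estimates}\label{sec:app}

We prove Lemma \ref{lem:moments} by Wigner's counting argument, in the form given in \cite[Sections 2.1 and 5.4]{AGZ}.

\begin{proof}[Proof of Lemma \ref{lem:moments}]
For $m\neq l$, the vector $(A-Y)(m,l)$ is the centred version of $A(m,l)\ind_{\{|A(m,l)|>\vartheta_N\}}$. Including the diagonal, we get
\[
\Ex\|A_j-Y_j\|_2^2\leq2L_N(\vartheta_N)+O(1/N),
\]
which proves the first part.

Put $c_{ij}(m,l)=N\,\Ex[Y_i(m,l)Y_j(l,m)]$. We have $|Y_j(m,l)|\leq2\vartheta_N$ and $\Ex|Y_j(m,l)|^2\leq1/N$. The Cauchy--Schwarz inequality and the first part give
\begin{equation}\label{eq:cov}
|c_{ij}(m,l)|\leq1,\qquad\frac1{N^2}\sum_{m\neq l}|c_{ij}(m,l)-\delta_{ij}|\longrightarrow0.
\end{equation}

Let $|w|=k\geq1$. Expand $\Ex\,\tau(Y_w)$ as $N^{-1}$ times a sum over closed walks of length $k$ in $\{1,\dots,N\}$, and group the walks into classes under relabelling of the vertices. The number of classes is bounded in terms of $k$. Since $Y$ has zero diagonal and independent centred entry vectors, a walk contributes only if it has no self-edges and uses each of its edges at least twice. A class with $v$ vertices and $e$ undirected edges then contributes at most
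\[
N^{v-1-e}(2\vartheta_N)^{k-2e}
\]
in modulus. Its graph is connected, so $v\leq e+1$, with equality exactly for trees. Classes that are not trees contribute $O(1/N)$. Trees with $k>2e$ contribute $O(\vartheta_N)$.

In a tree with $k=2e$, each edge is traversed once in each direction. These classes correspond bijectively to the non-crossing pairings $\pi$ of $\{1,\dots,k\}$. The contribution of $\pi$ is $1+O(1/N)$ times the average, over injective labellings of the vertices, of a product of factors $c_{w_aw_b}(m,l)$, one for each $\{a,b\}\in\pi$. By \eqref{eq:cov} it tends to $\prod_{\{a,b\}\in\pi}\delta_{w_aw_b}$. The sum of these products over $\pi$ is $\varphi(X_w)$, which proves the second part.

When $k=4$, the only tree with $k>2e$ is a single edge traversed four times. For $w=jjjj$ it contributes exactly $\frac1N\sum_{m,l}\Ex|Y_j(m,l)|^4$. Since $\varphi(X_j^4)=2$, the third part follows.
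\end{proof}

\end{document}
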